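\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\qform}[1]{{\left\langle{#1}\right\rangle}}
\newcommand{\pform}[1]{{\langle\!\langle{#1}\rangle\!\rangle}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\can}{{\mathrm{can}}}
\newcommand{\id}{{\mathrm{id}}}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Nrp}{Nrp}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Pfister factors of totally decomposable involutions]{Pfister factors
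of totally decomposable algebras with involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Masquelein, Qu\'eguiner-Mathieu and Tignol, a totally
decomposable algebra with orthogonal involution of degree $8$ and index $4$ is
the tensor product of a division algebra with involution and the adjoint algebra
of a Pfister form. We prove that the same holds in degree $16$, and that a
one-fold Pfister factor splits off in every higher degree. For symplectic
involutions of index $4$ and unitary involutions of index $2$, we obtain the
full decomposition in all degrees. In the unitary case this is optimal: we give
counterexamples for every index $\geq4$ and every degree larger than the index.
\end{abstract}

\maketitle

Let $F$ be a field of characteristic different from $2$. Among algebras with
involution over $F$, the natural analogues of Pfister forms are the tensor
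products of quaternion algebras with involution, which are called totally
decomposable (see~\cite{BPQ}). If such a product $(A,\sigma)$ is not a division
algebra, one may ask whether its matrix part comes from a Pfister form, that is,
whether
\[(A,\sigma)\simeq(D,\theta)\ot\Ad_\pi\]
for a division algebra with involution $(D,\theta)$ and a Pfister form $\pi$
over $F$. We call this a \emph{Pfister decomposition} of $(A,\sigma)$.

For split algebras with orthogonal involution, this is Shapiro's Pfister factor
conjecture. It was proven by Becher~\cite{Becher}, who also treated orthogonal
and symplectic involutions in index $2$. The split unitary case is due to Black
and Qu\'eguiner-Mathieu~\cite{BQ} (see also~\cite{Dolphin}). For larger indices,
the positive results we know of are limited to degree $8$ and index $4$. There,
the orthogonal case is the main theorem of Masquelein, Qu\'eguiner-Mathieu and
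Tignol~\cite[Thm.~1.1]{MQT}, and the symplectic case follows from~\cite{BMT}
and~\cite{GPT}, as observed by Barry~\cite[\S2]{Barry}.

In this paper, we remove the restriction on the degree for symplectic
involutions of index $4$, and we answer the question for unitary involutions of
any degree and index. For orthogonal involutions, we extend~\cite[Thm.~1.1]{MQT}
in two ways: a factor $\Ad_\pform{\la}$ exists in every degree $\geq8$, and a
Pfister decomposition exists in degree $16$. We have not been able to decide
whether the latter persists in degree $\geq32$.

\section{Notations and statement of the theorems}

Our general references are~\cite{KMRT} and~\cite{Lam}; we write
$\pform{a_1,\dots,a_n}$ for $\ot_{i=1}^n\qform{1,-a_i}$, and we count
$\qform{1}$ as a Pfister form. An algebra with involution over $F$ has center
$Z=F$ in the orthogonal and symplectic cases. In the unitary case, $Z/F$ is a
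quadratic field extension, and the involution is considered to be hyperbolic
over any field containing $Z$. \emph{Totally decomposable} means isomorphic to a
tensor product over $Z$ of quaternion algebras with involution. The algebra with
involution adjoint to a quadratic or hermitian form $h$ is denoted by $\Ad_h$.
For a quaternion algebra $Q$, we let $n_Q$ be the norm form and
$\can\colon x\mapsto\bar x$ the canonical involution.

\begin{thm}\label{symp.thm}
Let $(A,\sigma)$ be an algebra with involution of degree $2^n$, which is either
symplectic of index $4$ or unitary of index $2$. The following are equivalent:

(i) $(A,\sigma)$ is totally decomposable;

(ii) over every field extension of $F$, $\sigma$ is anisotropic or hyperbolic;

(iii) $(A,\sigma)$ has a Pfister decomposition.
\end{thm}

The factor $(D,\theta)$ in (iii) is automatically totally decomposable.
Barry~\cite{Barry} asked whether a totally decomposable algebra with involution
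has a total decomposition with as many split factors as the underlying algebra
allows. For symplectic involutions, he gave counterexamples in every index
$\geq8$, and the case of index $4$ and degree $\geq16$ remained open.
Theorem~\ref{symp.thm} gives a positive answer in that case.

\begin{thm}\label{orth.thm}
Let $(A,\sigma)$ be an algebra with orthogonal involution, of degree $2^n\geq8$
and index $m$.

(a) Assume $(A,\sigma)$ is totally decomposable and $m\leq4$, or more generally
$\binom m2\leq n+3$. Then $(A,\sigma)\simeq(A',\sigma')\ot\Ad_\pform{\la}$ for
some $\la\in F^\times$ and some algebra with orthogonal involution
$(A',\sigma')$.

(b) Assume $A$ has degree $16$ and index $4$. Then $(A,\sigma)$ is totally
decomposable if and only if
\[(A,\sigma)\simeq(D,\theta)\ot\Ad_\pform{\la,\mu}\]
for some $\la,\mu\in F^\times$ and some biquaternion algebra with orthogonal
involution $(D,\theta)$ whose discriminant $d$ is such that $(d,\la)$ is split.
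\end{thm}

For $n=3$, part (a) is~\cite[Thm.~1.1]{MQT}, of which we get a short new proof.
In (b), the factor $(D,\theta)\ot\Ad_\pform{\la}$ is totally decomposable, so
that $(A,\sigma)$ has a total decomposition with one split factor. One cannot
ask for two, by an example of Barry~\cite[\S4]{Barry} based on
Sivatski's~\cite[Prop.~5]{Siv}.

\begin{thm}\label{unit.thm}
Let $k_0$ be a field of characteristic different from $2$, and let
$2\leq r<n$. Over some extension $F$ of $k_0$, there is a totally decomposable
algebra with unitary involution of degree $2^n$ and index $2^r$ which has no
Pfister decomposition.
\end{thm}

So, in the unitary case, a Pfister decomposition is guaranteed exactly when the
index is at most $2$ or equals the degree. In particular, the unitary analogue
of~\cite[Thm.~1.1]{MQT} is false. The three theorems are proven
in~\S\ref{symp.sec}, \S\ref{orth.sec} and~\S\ref{unit.sec} respectively.

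\medskip
We will use the following known facts. Given $(A,\sigma)$, let $\FF$ be the
function field of the Severi--Brauer variety of $A$ in the orthogonal case, of
its Weil transfer to $F$ in the unitary case, and of the variety of right ideals
of reduced dimension $2$ in the symplectic case. In this definition, $A$ may be
replaced by any Brauer-equivalent algebra of even degree.
\begin{itemize}
\item[(K1)] If $\sigma$ is hyperbolic over $\FF$, it is hyperbolic over $F$
(Karpenko and Tignol~\cite{Khyp}, Karpenko~\cite{Kunit}).
\item[(K2)] If $\sigma$ is isotropic over $\FF$, it is isotropic over an odd
degree extension of $F$ (Karpenko and Tignol~\cite{Kiso}, Karpenko and
Zhykhovich~\cite{KZ}).
\item[(K3)] An isotropic totally decomposable involution is hyperbolic. This
follows from (K1) and the low index results recalled above
(see~\cite[\S3]{BQ}).
\end{itemize}
For a quadratic form $\phi$ over $F$ and a division algebra with involution
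$(D,\theta)$, we denote by $\phi_D$ the hermitian form obtained from $\phi$ by
scalar extension. Thus $\Ad_{\phi_D}=(D,\theta)\ot\Ad_\phi$. If $H$ is a
quaternion division algebra or a quadratic field extension, with its canonical
involution and norm form $n_H$, Jacobson's theorem~\cite[Ch.~10, \S1]{Sch} says
that a hermitian form $h$ over $H$ is determined by its trace form
$x\mapsto h(x,x)$. The trace form of $\phi_H$ is $n_H\ot\phi$. We often omit the
sign $\ot$ between quadratic forms.

\section{Symplectic involutions of index $4$ and unitary involutions of
index $2$}\label{symp.sec}

In this section, $(D,\theta)$ is either a biquaternion division algebra with
symplectic involution, or a quaternion division algebra with unitary involution.

In the unitary case, we have $D=Q\ot F(i)$, where $Z=F(i)$, $\theta(i)=-i$, and
$Q$ is a quaternion $F$-algebra on which $\theta$ is the canonical
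involution~\cite[(2.22)]{KMRT}. In the symplectic case, the symmetric elements
of trace zero form a $5$-dimensional space $J$, on which squaring is an
$F$-valued quadratic form~\cite[\S15.C]{KMRT}. Given any nonzero $i\in J$, pick
a nonzero $j\in J$ which anticommutes with $i$, and put $a=i^2$, $b=j^2$. The
centralizer of $i$ and $j$ is a quaternion $F$-algebra $Q$, on which $\theta$ is
the canonical involution. We let
\[E=F(i)\quad\mbox{and}\quad C=Q\ot E,\quad\mbox{so that}\quad D=C\oplus Cj.\]
The restriction of $\theta$ to $C$ is the canonical involution. For $c\in C$, we
write $c'=jcj^{-1}$ and $c^*=\bar c'$. Then $*$ is a unitary involution of $C$,
and $\theta(cj)=c^*j$. We let $\ell\colon E\to F$ be the linear form with
$\ell(1)=0$ and $\ell(i)=1$.

In both cases $(D,\theta)$ is totally decomposable. Hence (iii) implies (i) in
Theorem~\ref{symp.thm}, and (i) implies (ii) by (K3). The last implication rests
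on the following description of Witt kernels.

\begin{prop}\label{kernel.prop}
Let $\pi$ be a Pfister form over $F$, and $h$ an anisotropic hermitian form over
$(D,\theta)$. If $h$ is hyperbolic over every extension of $F$ over which
$\pi_D$ is hyperbolic, then $h\simeq(\pi\psi)_D$ for some quadratic form $\psi$
over $F$.
\end{prop}

Indeed, assume (ii). If $\sigma$ is hyperbolic, (iii) holds with a hyperbolic
Pfister form. Otherwise $(A,\sigma)=\Ad_h$ for an anisotropic form $h$, and we
may choose $\theta$ so that $h$ represents $1$. Whenever $\theta$ becomes
hyperbolic, $h$ becomes isotropic, hence hyperbolic. So the proposition gives
$h\simeq(\pi\psi)_D$ with $\pi=\qform{1}$. In the spirit of~\cite{Becher}, choose
such an expression with $\dim\pi$ maximal. If $\psi=\qform{c_1,c_2,\dots}$ had
dimension $\geq2$, then $h$ would contain a form similar to
$(\pi\qform{1,c_1c_2})_D$, and the proposition would apply to
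$\pi\qform{1,c_1c_2}$, against maximality. Hence $\dim\psi=1$, which is (iii).

It remains to prove the proposition. We start with the case $\pi=\qform{1}$. The
auxiliary forms $h_2$ below are those of the exact sequence of Parimala,
Sridharan and Suresh~\cite[Appendix~2]{BP}.

\begin{lem}\label{scalar.lem}
Let $(V,h)$ be an anisotropic hermitian space over $(D,\theta)$ which is
hyperbolic over every extension of $F$ over which $\theta$ is hyperbolic. Then
$h\simeq\phi_D$ for some quadratic form $\phi$ over $F$.
\end{lem}

\begin{proof}
Let $N=\dim_DV$. In the unitary case, write $h=h_1+ih_2$, where $h_1$ and $h_2$
take values in $Q$. Then $h_2$ is a skew-hermitian form over $(Q,\can)$ of
dimension $2N$. It is nondegenerate since $h(x,V)=D$ for $x\neq0$. Over a
splitting field of $Q$, the involution $\theta$ is hyperbolic, hence so are $h$
and $h_2$. By (K1), $h_2$ vanishes on a $Q$-subspace $V_0$ of dimension $N$. The
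restriction of $h$ to $V_0$ is an anisotropic hermitian form over $(Q,\can)$.
An orthogonal basis of $V_0$ is then an orthogonal $D$-basis of $V$, with values
in $F^\times$, as required.

We now consider the symplectic case. It is enough to find a nonzero $v\in V$
with $h(v,v)\in F$, since the orthogonal of $v$ again satisfies the hypothesis.
Note that $\theta$ is hyperbolic as soon as there is a skew-symmetric element of
square $1$.

Write $h=h_1+jh_2$, where $h_1$ and $h_2$ take values in $C$. Then $h_2$ is a
nondegenerate hermitian form over $(C,*)$ of dimension $2N$. Over the field
$\FF$ attached to $(C,*)$, the algebra $Q$ is split by $\FF(\sqrt a)$, so it
contains a pure quaternion $w$ with $w^2=a$. As $a^{-1}wi$ is skew-symmetric of
square $1$, the forms $h$ and $h_2$ are hyperbolic over $\FF$. By (K1), we get
as above a $C$-subspace $V_0$ on which $h$ takes values in $C$, and such that
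$V=V_0\oplus V_0j$. For $x\in V_0$ we have $h(x,x)\in E$, and we define a
quadratic form over $F$ by
\[\eta\colon V_0\to F,\qquad \eta(x)=\ell(h(x,x)).\]
If $\eta$ is isotropic we are done, so we assume it is anisotropic.

The space $C^-=\{c\in C,\ c^*=-c\}$ is spanned by $i$ and the pure quaternions
of $Q$. The map $q_0(c)=\bar cc$ is a nondegenerate $F$-valued quadratic form on
$C^-$. We claim that $\eta$ is hyperbolic over the function field $L$ of
$q=q_0\perp\qform{b}$. Choose $c\in C^-\ot L$ with $\bar cc=-b$. Since
$c'=-\bar c$, the element $u=b^{-1}cj$ is skew-symmetric of square $1$, and it
anticommutes with $i$. So $V_L$ contains a totally isotropic $D_L$-submodule $W$
of half dimension. Let $\eps=\frac12(1+u)$. Since $\eps i=i(1-\eps)$, we have
$\dim_LW\eps=\frac12\dim_LW$, and similarly for $V_L$. The map $x\mapsto x\eps$
from $V_0\ot L$ to $V_L\eps$ is injective, hence bijective, and
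\[h(x\eps,x\eps)=(1-\eps)h(x,x)\eps=\eta(x)\,i\eps.\]
So $\eta$ vanishes on the inverse image of $W\eps$, which proves the claim.

Pick a nonzero $y\in V_0$, and let $\alpha=\eta(y)$. The restriction of $\eta$
to $yC^-$ is $\qform{\alpha}q_0$. By the subform theorem~\cite[X.4.5]{Lam},
$\qform{\alpha}q$ is a subform of $\eta$. By Witt cancellation, there is
$x\in V_0$, orthogonal to $yC^-$ with respect to $\eta$, such that
$\eta(x)=\alpha b$. The orthogonality means that $h(x,y)$ is orthogonal to $C^-$
for the nondegenerate bilinear form $\ell(\Trd_C(c_1c_2))$ on $C$. For this
form, $C^-$ is totally isotropic of half dimension. Therefore $h(x,y)\in C^-$,
that is, $h(x,y)j$ is skew-symmetric. For $v=x+yj$, we get
\[h(v,v)=h(x,x)+b\,h(y,y)'\in E\quad\mbox{and}\quad
\ell(h(v,v))=\alpha b-b\alpha=0.\]
Hence $h(v,v)\in F$.
\end{proof}

The next lemma lets us use (K2) without knowing that anisotropy is preserved
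under odd degree extensions.

\begin{lem}\label{block.lem}
Let $\pi$ be a Pfister form and $\psi$ a quadratic form over $F$. The
anisotropic part of $(\pi\psi)_D$ is isometric to $(\pi\psi')_D$ for some
quadratic form $\psi'$ over $F$.
\end{lem}

\begin{proof}
We assume $h=(\pi\psi)_D$ has an isotropic vector $v$, and we show that it is
Witt-equivalent to $(\pi\psi')_D$ with $\dim\psi'<\dim\psi$. Call \emph{block}
the extension of a form $\qform{c}\pi$, with $c\in F^\times$, to $Q$, $C$ or
$D$. By (K3), an isotropic sum of one or two blocks over $D$ is hyperbolic. If
$(\qform{c_1,c_2,c_3}\pi)_D$ is isotropic, then
$(\qform{c_1,c_2,c_3,c_1c_2c_3}\pi)_D$ is hyperbolic for the same reason, so the
three blocks may be replaced by a single one in the Witt group. Hence it is
enough to decompose $h$ into blocks in such a way that some isotropic vector
lies in the sum of at most three of them. We may assume $\dim\psi>3$.

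In the symplectic case, we first adapt the choice of $i$ to $v$. Identify the
underlying space with $D^N$ by means of a diagonalisation of $\pi\psi$, and let
$D$ act on the left on the coordinates. Since $\dim J>1$, we may choose $i$ so
that $\Trd_D(h(v,iv))=0$. Write $v=x+yj$ with $x,y\in C^N$. Then $iv=(x-yj)i$,
and the component in $C$ of $h(x+yj,x\pm yj)$ is $h(x,x)\pm b\,h(y,y)'$. The
conditions $h(v,v)=0$ and $\Trd_D(h(v,iv))=0$ show that $\ell$ vanishes on both
of these elements. Therefore
\begin{equation}\label{scalar.eq}
h(y,y)\in F.
\end{equation}

We return to both cases. The form $\rho=n_Q\pi$ is a Pfister form. Hence the
anisotropic part of $\rho\psi$ is a multiple of $\rho$, and if $\rho\psi$
represents $c\in F^\times$, then $\rho\psi\simeq\rho(\qform{c}\perp\psi_1)$ for
some $\psi_1$ (see~\cite{WS}). By the first property and Jacobson's theorem, we
may assume $(\pi\psi)_Q$ is anisotropic. By the second property and Witt's
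extension theorem, any vector of an anisotropic sum of blocks over $Q$ lies in
the first block of a suitable decomposition. Applying this twice, we obtain:
\begin{itemize}
\item[$(\dagger)$] if $w_1,w_2$ are vectors of an anisotropic sum of blocks over
$Q$, then $w_1+w_2i$ lies in the extension to $Q\ot F(i)$ of the first two
blocks of a suitable decomposition.
\end{itemize}
This settles the unitary case, and also the symplectic case if $(\pi\psi)_C$ is
isotropic.

Assume finally that $(\pi\psi)_C$ is anisotropic. Then $y\neq0$, and $e=h(y,y)$
belongs to $F^\times$ by~\eqref{scalar.eq}. By $(\dagger)$, $y$ lies in a sum of
two blocks $(\qform{c_1,c_2}\pi)_C$. The trace form of this sum is similar to
the Pfister form $\qform{1,c_1c_2}\rho$ over $E$ and represents $e$, so the sum
is isometric to $(\qform{e,ec_1c_2}\pi)_C$. Hence $C^N$ has a decomposition into
blocks of which the first contains $y$. Applying $(\dagger)$ to the component of
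$x$ in the sum of the other blocks, we find a decomposition in which $x$ and
$y$, hence also $v$, lie in the sum of three blocks.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{kernel.prop}]
By Lemma~\ref{block.lem}, it is enough to show that $h$ is Witt-equivalent to a
form $(\pi\psi)_D$. This may be checked over an odd degree extension $F'/F$.
Indeed, there is a Scharlau transfer from $F'$ to $F$ which maps the Witt class
of $\qform{1}$ to that of $\qform{1}$; it maps the class of $h_{F'}$ to that of
$h$, and multiples of $\pi_D$ by quadratic forms to such multiples
(see~\cite{BL}). Passing to the limit, and replacing $h$ by its anisotropic
part, we may thus assume that $F$ has no proper odd degree extension. By (K2),
anisotropic hermitian forms over $(D,\theta)$ now remain anisotropic over the
field $\FF$ attached to $(D,\theta)$.

We have $D_\FF\simeq M_2(H)$, where $H$ is a quaternion division algebra over
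$\FF$ or a quadratic field extension of $\FF$. Under a suitably scaled Morita
equivalence, $\qform{1}_D$ corresponds to a binary form $\pform{c}_H$. So, for
any quadratic form $\phi$ over $F$, the form $\phi_D$ corresponds to a hermitian
form with trace form $\rho\phi$, where $\rho=n_H\pform{c}$.

We argue by induction on $\dim h$, which we may assume positive. By
Lemma~\ref{scalar.lem}, $h\simeq\phi_D$ for some $\phi$. The form $\rho\phi$ is
anisotropic over $\FF$. Over $\FF(\rho\pi)$, the form $\pi_D$ is hyperbolic,
hence so are $h$ and $\rho\phi$. By the subform theorem, $\rho\phi$ contains
$\qform{\mu}\rho\pi$, where $\mu\in F^\times$ is any value of $\phi$. The
anisotropic part $h'$ of $h\perp\qform{-\mu}\pi_D$ remains anisotropic over
$\FF$, so its dimension is $\dim h-\dim\pi$. Since $h'$ satisfies the hypothesis
of the proposition, we conclude by induction.
\end{proof}

\section{Orthogonal involutions}\label{orth.sec}

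In this section, we prove Theorem~\ref{orth.thm}. Let $(D,\theta)$ be a
biquaternion division algebra with orthogonal involution of discriminant $d$. As
noted in~\cite[\S4]{MQT}, Tao's computation~\cite[Thm.~4.12]{Tao} shows that the
components of the Clifford algebra of $(D,\theta)\ot\Ad_\pform{\la}$ are
Brauer-equivalent to $(d,\la)$ and $(d,\la)\ot D$. By~\cite[(42.11)]{KMRT}, it
follows that
\begin{equation}\label{tao.eq}
(D,\theta)\ot\Ad_\pform{\la}\mbox{ is totally decomposable if and only if }
(d,\la)\mbox{ is split.}
\end{equation}
This proves one implication of (b). From now on, $(A,\sigma)$ is totally
decomposable, orthogonal, of degree $2^n\geq8$ and index $m$. If $\sigma$ is
isotropic, it is hyperbolic by (K3), and the theorem holds with $\la=\mu=1$. So
we assume $\sigma$ is anisotropic.

We need a Hurwitz--Radon family in the sense of~\cite{Shapiro}.

\begin{lem}\label{HR.lem}
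The algebra $A$ contains $2n+1$ pairwise anticommuting elements with squares in
$F^\times$, of which $n+4$ are skew-symmetric and $n-3$ are symmetric.
\end{lem}

\begin{proof}
A product of two quaternion algebras with orthogonal involution is also a
product of two quaternion algebras with canonical
involution~\cite[(15.12)]{KMRT}. The converse holds as well: replace the pairs
of standard generators $(i_1,j_1)$, $(i_2,j_2)$ by $(i_1i_2,j_1)$,
$(i_2,j_1j_2)$. So we may write $(A,\sigma)=\ot_{k=1}^n(Q_k,\sigma_k)$, where
$\sigma_k$ is canonical for $k\leq2$, and fixes the standard generators
$i_k,j_k$ of $Q_k$ for $k\geq3$. For $n=3$, take
\[i_1i_3,\quad j_1i_3,\quad i_1j_1i_3,\quad i_2j_3,\quad j_2j_3,\quad
i_2j_2j_3,\quad i_3j_3.\]
To pass from $n-1$ to $n$, multiply all the elements by $i_n$, and adjoin
$i_nj_n$ and $j_n$.
\end{proof}

Let $U$ be the span of the $n+4$ skew-symmetric elements. The map
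$u\mapsto u^2=-\sigma(u)u$ is an anisotropic quadratic form on $U$. Any $n+3$
nonzero orthogonal vectors of $U$, followed by the $n-3$ symmetric elements,
form a family $e_1,\dots,e_{2n}$ which generates a Clifford algebra of degree
$2^n$, hence generates $A$. The centralizer of the quaternion algebra generated
by $e_1$ and $e_2$ is generated by the pairwise anticommuting elements
$e_1e_2e_k$, $k\geq3$. By induction, we get:
\begin{itemize}
\item[$(\ddagger)$] an $F$-linear involution of $A$ which maps each $e_k$ to
$\pm e_k$ is totally decomposable, and so is its restriction to the centralizer
of $e_1$ and $e_2$.
\end{itemize}

We represent $(A,\sigma)$ as $\Ad_h$, where $(V,h)$ is a hermitian space over a
division algebra with orthogonal involution $(D,\theta)$, chosen so that
$h(v,v)=1$ for some $v\in V$. For $u\in U$, the element $h(v,uv)$ is
skew-symmetric under $\theta$. Such elements form a space of dimension
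$\binom m2$, so that
\[U_0=\{u\in U,\ h(v,uv)=0\}\quad\mbox{has dimension at least}\quad
n+4-\tbinom m2.\]

\begin{proof}[Proof of Theorem~\ref{orth.thm}(a)]
Pick a nonzero $u\in U_0$, and let $\la=u^2$. The skew-hermitian form
$(x,y)\mapsto h(x,uy)$ is isotropic. Its adjoint involution
$\Int(u^{-1})\circ\sigma$ is totally decomposable, by $(\ddagger)$ with $e_1=u$.
So it is hyperbolic by (K3), and there is a subspace $W\subset V$ of half
dimension with $h(W,uW)=0$. Since $h$ is anisotropic, we get $V=W\perp uW$. As
$h(ux,uy)=-\la h(x,y)$, it follows that $h\simeq\pform{\la}\ot h|_W$.
\end{proof}

We now turn to (b), so that $n=m=4$. Pick two nonzero orthogonal vectors
$u_1,u_2\in U_0$, and let
\[u_3=u_1u_2,\qquad a=u_1^2,\qquad c=u_3^2.\]
These elements generate a quaternion algebra $Q=(a,c)$. By $(\ddagger)$, we have
$(A,\sigma)=(Q,\can)\ot(B,\tau)$, where $(B,\tau)$ is totally decomposable,
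symplectic, of degree $8$, and $B\simeq Q\ot D$.

If $B$ is not a division algebra, it has index $2$ or $4$. By~\cite{Becher} or
Theorem~\ref{symp.thm}, we have $(B,\tau)\simeq(B_0,\tau_0)\ot\Ad_\pform{\mu}$
with $(B_0,\tau_0)$ totally decomposable. We conclude by applying (a)
and~\eqref{tao.eq} to $(Q,\can)\ot(B_0,\tau_0)$.

So we assume $Q\ot D$ is a division algebra. It acts on $V$ on the right by
$x\cdot(q\ot\delta)=\bar qx\delta$, and $V$ has dimension $1$ over $Q\ot D$. In
particular, $v,u_1v,u_2v,u_3v$ is a $D$-basis of $V$. Let
\[s=h(v,u_3v)\quad\mbox{and}\quad z=c-s^2.\]
Since $u_1,u_2\in U_0$, the plane $P=vD+u_3vD$ is orthogonal to $u_1P$. The
vectors $v$ and $u_3v-vs$ form an orthogonal basis of $P$, with values $1$ and
$-z$. Hence
\begin{equation}\label{diag.eq}
h\simeq\qform{1,-z,-a,az}.
\end{equation}
As $s$ is skew-symmetric, its reduced characteristic polynomial has the form
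$f(X^2)$, with $f$ monic of degree $2$. We put $\nu=f(c)$, and we let $d$ be the
discriminant of $\theta$. The total decomposability of $\tau$ is used through
the following relation.

\begin{lem}\label{rel.lem}
We have $\nu\neq0$, and $(d\nu)\cdot[Q]=(\nu)\cdot[D]$ in $H^3(F,\mu_2)$.
\end{lem}

\begin{proof}
Let $\gamma=\can\ot\theta$, let $T=\frac12\Trd_Q\ot\id\colon Q\ot D\to D$, and
consider the $\gamma$-symmetric element $g=1-u_3^{-1}\ot s$. We have
$h(v,\bar qv)=T(gq)$ for $q=1,u_1,u_2,u_3$, hence
\[h(v\cdot\xi,v\cdot\xi')=T(\gamma(\xi)g\xi')\quad
\mbox{for all }\xi,\xi'\in Q\ot D.\]
Since $B=\End_{Q\ot D}(V)$, this shows that
$(B,\tau)\simeq(Q\ot D,\Int(g^{-1})\circ\gamma)$.

We use the discriminant $\Delta\in H^3(F,\mu_2)$ of symplectic involutions of
degree $8$. By~\cite[Thms.~A and~B]{GPT}, it vanishes on totally decomposable
involutions, and for every $\gamma$-symmetric unit $y$ we have
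\[\Delta(\Int(y^{-1})\circ\gamma)=\Delta(\gamma)+(\Nrp_\gamma(y))\cdot[Q\ot D].\]
Here the pfaffian norm $\Nrp_\gamma$ is the polynomial square root of the
reduced norm on symmetric elements with $\Nrp_\gamma(1)=1$.

Choose a $\theta$-symmetric $t\in D^\times$ such that $\Int(t^{-1})\circ\theta$
is a product of two canonical involutions. Then $d$ is the square class of
$\Nrd_D(t)=\Nrp_\gamma(1\ot t)$. Since $(\Nrd_D(t))\cdot[D]=0$, taking
$y=1\ot t$ gives $\Delta(\gamma)=(d)\cdot[Q]$. On the other hand, the reduced
norm of $1-Xu_3^{-1}\ot s$ is the square of the polynomial $c^{-2}X^4f(c/X^2)$,
whose constant term is $1$. Hence $\Nrp_\gamma(g)=c^{-2}\nu$. So $\nu\neq0$, and
taking $y=g$ gives $0=\Delta(\tau)=(d)\cdot[Q]+(\nu)\cdot[Q\ot D]$.
\end{proof}

\begin{lem}\label{pfister.lem}
There is a two-fold Pfister form $\pi$ over $F$ such that $h\simeq\pi_D$ and
$\pform{d}\pi$ is hyperbolic.
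\end{lem}

This lemma completes the proof of (b). Indeed, $\pi$ then represents $d$. So
either $d$ is a square, or $d=x^2-\la$ for some $x\in F$ and some nonzero value
$-\la$ of the pure part of $\pi$. In both cases, $\pi\simeq\pform{\la,\mu}$ with
$(d,\la)$ split.

\begin{proof}[Proof of Lemma~\ref{pfister.lem}]
We use that $e_3\colon I^3F/I^4F\to H^3(F,\mu_2)$ is injective, by the theorem
of Merkurjev--Suslin and Rost.

Assume first that $s^2\in F$. By~\eqref{diag.eq}, $h\simeq\pi_D$ for
$\pi=\pform{a,z}$. If $s\neq0$, then $d$ is the class of $\Nrd_D(s)=(s^2)^2$,
which is trivial. If $s=0$, then $\pi=n_Q$ and $\nu=c^2$, and
Lemma~\ref{rel.lem} shows that $\pform{d}\pi$ is hyperbolic.

Assume now that $e=s^2\notin F$. Then $E=F(e)$ is a quadratic extension of $F$,
and $f$ is the minimal polynomial of $e$. So $N_{E/F}(z)=\nu$, and
$N_{E/F}(e)=\Nrd_D(s)$ represents $d$. The centralizer of $E$ in $D$ is a
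quaternion $E$-algebra on which $\theta$ is orthogonal~\cite[(4.12)]{KMRT},
hence equal to $\Int(s)\circ\can$. It contains a symmetric unit $r$ which
anticommutes with $s$. Let $\omega=r^2\in E^\times$, so that $[D_E]=(e,\omega)$.
Multiplying the last two basis vectors in~\eqref{diag.eq} by $r$, we get
\begin{equation}\label{diag2.eq}
h\simeq\qform{1,-z,-a\omega,a\omega z}.
\end{equation}
Consider the Pfister form $\rho=\pform{e,z,a\omega}$ over $E$. Since $e+z=c$, we
have $(e)\cdot(z)=(c)\cdot(-ez)$, and
\[e_3(\rho)=(-ez)\cdot[Q_E]+(z)\cdot[D_E].\]
The corestriction of this class is $(d\nu)\cdot[Q]+(\nu)\cdot[D]$, which is zero
by Lemma~\ref{rel.lem}. Let $\ell_\star$ be the transfer associated with a
nonzero linear form $\ell\colon E\to F$ such that $\ell(1)=0$. By
Arason~\cite{Arason}, the invariant $e_3$ takes $\ell_\star$ to the
corestriction. So the $16$-dimensional form $\ell_\star(\rho)$ lies in $I^4F$.
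It is isotropic since $\rho$ represents $1$, hence it is hyperbolic by the
Arason--Pfister Hauptsatz.

We claim that $\rho\simeq\pform{e}\pi$ for a two-fold Pfister form $\pi$ over
$F$. This is clear if $\rho$ is hyperbolic, so we assume it is anisotropic.
Suppose $\rho\simeq\pform{e}\pi_0\perp\rho_0$, where $\pi_0$ is a Pfister form
over $F$ of dimension $1$ or $2$. The form $\ell_\star(\rho_0)$ has dimension at
least $8$, and it is Witt-equivalent to $\ell_\star(\qform{e})\ot\pi_0$, which
has dimension at most $4$. So it is isotropic, and $\rho_0$ represents an
element $-\kappa\in F^\times$. Then $\rho$ contains a Pfister neighbor of
$\pform{e,\kappa}\pi_0$, hence it contains this Pfister form. Starting from
$\pi_0=\qform{1}$, the claim follows in two steps.

The involution $\theta$ restricts to the nontrivial automorphism of the
quadratic extension $F(s)/E$, whose norm form is $\pform{e}$. By Jacobson's
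theorem, the claim implies that $\pform{z,a\omega}$ and $\pi$ are isometric as
hermitian forms over $F(s)$, hence also over $D$. In view of~\eqref{diag2.eq},
we get $h\simeq\pi_D$. Finally, $\ell_\star(\rho)$ is Witt-equivalent to
$\ell_\star(\qform{-e})\ot\pi$, and $\ell_\star(\qform{-e})$ is similar to
$\pform{N_{E/F}(e)}\simeq\pform{d}$. So $\pform{d}\pi$ is hyperbolic.
\end{proof}

\section{Unitary involutions of index at least $4$}\label{unit.sec}

In this section, we prove Theorem~\ref{unit.thm}. As in the construction of
indecomposable algebras by Amitsur, Rowen and Tignol~\cite{ART}, we start from a
Brauer class which is split by a triquadratic extension, but is not a sum of
classes split by its quadratic subextensions. We need a stronger property, which
is stated in the next proposition.

Let $K=k(\sqrt{a_1},\sqrt{a_2},\sqrt a)$ be a field extension of degree $8$,
with Galois group $G$. We denote by $\Sigma$ the set of the four elements of $G$
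which move $\sqrt a$, and by $\iota\in\Sigma$ the one which fixes $\sqrt{a_1}$
and $\sqrt{a_2}$. We say that a class $\beta\in H^2(k,\mu_2)$ is \emph{special}
if there exist $s\in\Sigma$ and $\nu\in(K^s)^\times$ such that
\[\beta_{K^s}=(a,\nu)\quad\mbox{and}\quad\nu\,\iota(\nu)\in k^{\times2}.\]

\begin{prop}\label{special.prop}
There exist an extension $K/k$ as above, with $k\supset k_0$, and a quaternion
$k$-algebra $Q$, split by $K$, whose class is not special.
\end{prop}

\begin{proof}
We use Albert's theorem that a class of exponent $2$ split by a biquadratic
extension $L(\sqrt a,\sqrt b)/L$ has the form $(a,x)+(b,y)$. It implies that we
may require $s\neq\iota$ in the definition of a special class. Indeed, if
$s=\iota$, then $\nu\in k^\times$, and $\beta=(a,\nu)+(a_1,x)+(a_2,y)$ for some
$x,y\in k^\times$. The condition then holds for every $s\in\Sigma$, with some
element of $k^\times$ in place of $\nu$.

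Let $a_1,a_2,a$ be indeterminates over $k_0$, and let $G$ act on
$K_1=k_0(\sqrt{a_1},\sqrt{a_2},\sqrt a)$. For $s\in\Sigma\setminus\{\iota\}$,
choose monomials $b,c$ in $a_1,a_2,a$ such that the stabilizer of $\sqrt c$ is
$H=\{1,s,\iota,s\iota\}$, and $\sqrt b$ is fixed by $s$ and moved by $\iota$.
Let $M_s$ be the free abelian group of rank $8$ defined by generators
$x_\pm,y_\pm,u_\pm,v_\pm,w_\pm$ and relations
\[x_+x_-=u_+u_-w_+w_-,\qquad y_+y_-=v_+v_-w_+w_-.\]
We let $G$ permute these five pairs in the same way as it permutes the square
roots of $c,c,a,b,ab$ respectively. Let $K$ be the field of fractions of the
group ring over $K_1$ of the product of the three groups $M_s$, and let $k=K^G$.

The class $(a,x_+)+(b,y_+)$ is defined over $K_1(M_s)^H$. By the relations, its
corestriction to $K_1(M_s)^G$ is $(ab,w_+w_-)=0$. So it is the restriction of a
class $\beta_s\in H^2(K_1(M_s)^G,\mu_2)$, which is split by $K_1(M_s)$. Let
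$\beta\in H^2(k,\mu_2)$ be the sum of the three classes $\beta_s$. We first show
that $\beta$ is not special. Fix $s\in\Sigma\setminus\{\iota\}$, and let $K_2$
be the subfield of $K$ generated over $K_1$ by the two other groups $M_{s'}$.

\begin{lem}\label{chi.lem}
There is a homomorphism $\chi\colon K^\times\to\frac12\ZZ$ such that:

(1) $\chi\circ g=\chi$ for $g\in H$, and $\chi\circ g=-\chi$ for
$g\in G\setminus H$;

(2) $\chi(K_2^\times)=0$ and $\chi(x_+)=1$;

(3) $\chi$ takes integer values on $(K^g)^\times$ for every
$g\in H\setminus\{1\}$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{chi.lem}]
We first check that $H^1(S,M_s)=0$ for every subgroup $S\subset G$ of order at
least $4$. The presentation of $M_s$ is an exact sequence
$0\to\ZZ^2\to P\to M_s\to0$, where $P$ is a permutation module. So $H^1(S,M_s)$
is the kernel of $H^2(S,\ZZ)^2\to H^2(S,P)$. Let $\kappa_a,\kappa_b,\kappa_c$ be
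the characters of $S$ defined by $\sqrt a,\sqrt b,\sqrt c$. This kernel consists
of the pairs of characters $(\xi,\xi')$ such that
\[\xi\in\{0,\kappa_c\}\cap\{0,\kappa_a\},\qquad
\xi'\in\{0,\kappa_c\}\cap\{0,\kappa_b\},\qquad
\xi+\xi'\in\{0,\kappa_a+\kappa_b\}.\]
If $\xi\neq0$, then $\kappa_a=\kappa_c=\xi$, and $\kappa_b$ is $0$ or $\xi$
according as $\xi'$ is zero or not. As the three characters generate the dual of
$S$, this forces $|S|=2$. The case $\xi'\neq0$ is symmetric.

The ring $R=K_2[M_s]$ is factorial, with field of fractions $K$ and unit group
$K_2^\times\times M_s$. On units, we define $\chi$ by $\chi(x_\pm)=\pm1$, and
$\chi=0$ on $K_2^\times$ and on the other generators; then (1) holds on units.
In each $G$-orbit of nonzero principal prime ideals, choose one ideal $pR$, and
let $S$ be its stabilizer. We define $\chi(p)$ so that (1) holds on $p$ for all
$g\in S$, as follows.
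\begin{itemize}
\item If $|S|\geq4$, then $H^1(S,R^\times)=0$ by the above and Hilbert's
Theorem~90. So we may choose $p$ fixed by $S$, and we put $\chi(p)=0$.
\item If $|S|\leq2$ and $S\subset H$, the map $g\mapsto\chi(g(p)/p)$ is a
homomorphism from $S$ to $\ZZ$, hence it is zero. We put $\chi(p)=0$.
\item If $S=\{1,g\}$ with $g\notin H$, we put $\chi(p)=-\frac12\chi(g(p)/p)$.
\end{itemize}
There is now a unique extension of $\chi$ to $K^\times$ satisfying (1). Only
primes of the third kind can have a non-integer value. An element
$g\in H\setminus\{1\}$ permutes the corresponding ideals without fixed points,
and preserves $\chi$. So these primes occur in pairs of equal value in the
factorization of an element of $K^g$, which proves (3).
\end{proof}

By Albert's theorem applied to $K_2/K_2^H$, the restriction of $\beta-\beta_s$
to $K^H$ is $(a,x_0)+(b,y_0)$ for some $x_0,y_0\in(K_2^H)^\times$. Since
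$K^s=K^H(\sqrt b)$, we get $\beta_{K^s}=(a,x_0x_+)$. Assume this class equals
$(a,\nu)$, with $\nu\,\iota(\nu)=\la^2$ and $\la\in k^\times$. By Hilbert's
Theorem~90, $\nu=\la f/\iota(f)$ for some $f\in(K^s)^\times$. Let
\[\zeta=x_0x_+\la f\iota(f)\in K^H.\]
Since $\chi(\la)=0$ by (1), the integer $\chi(\zeta)=1+2\chi(f)$ is odd. On the
other hand, the quaternion algebra $(a,\zeta)$ over $K^H$ is split by
$K^H(\sqrt b)$. By the common slot theorem, $(a,\zeta)=(a,\zeta')=(b,\zeta')$
for some $\zeta'\in(K^H)^\times$. So $\zeta$ is the product of a norm from
$K^H(\sqrt a)$ and a norm from $K^H(\sqrt{ab})$, and $\chi(\zeta)$ is even by
(1) and (3). This contradiction shows that $\beta$ is not special.

It remains to reduce the index of $\beta$ to $2$. Let $X$ be the variety of
right ideals of reduced dimension $2$ in a central simple $k$-algebra of class
$\beta$ and degree $\geq4$. Over $k(X)$, the class $\beta$ is represented by a
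quaternion algebra $Q$. To see that it is still not special, we use a standard
argument from~\cite{CTS}. Since $2\beta=0$, the Pl\"ucker embedding maps $X$
into a projective space over $k$. Let $Y$ be a hyperplane section. As $X_K$ is a
Grassmannian, $Y_K$ is a prime divisor which generates $\Pic(X_K)=\ZZ$. This
gives an exact sequence of $G$-modules
\[1\to K^\times\to K(X)^\times\to\Div(X_K\setminus Y_K)\to0.\]
It splits by Hilbert's Theorem~90, since the last term is a permutation module.
If $\beta$ were special over $k(X)$, we would have relations
$\nu=x_0x_+f\,s(f)$ and $\nu\,\iota(\nu)=\la^2$ for some $s\neq\iota$, with
$f\in K(X)^\times$ and $\la\in k(X)^\times$. A $G$-equivariant retraction
$K(X)^\times\to K^\times$ would give the same relations over $k$, which is
impossible. So the extension $K(X)/k(X)$ and the algebra $Q$ are as required.
\end{proof}

We now prove Theorem~\ref{unit.thm}. The passage to leading terms below is an
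elementary instance of the method of gauges~\cite{TW}, which is used for a
similar purpose in~\cite{Barry}.

Let $K/k$ and $Q$ be as in Proposition~\ref{special.prop}. Put $p=n-r-1$ and
$q=r-2$, and let $a_l=1$ for $3\leq l\leq p+2$. Over the rational function field
$F=k(t_1,\dots,t_{p+2},z_1,\dots,z_{2q})$, we consider
\[A=Q_F\ot F(\sqrt a)\ot\bigotimes_{l=1}^{p+2}(a_l,t_l)\ot
\bigotimes_{l=1}^q(z_{2l-1},z_{2l}).\]
Let $\sigma$ be the involution which is canonical on $Q$, moves $\sqrt a$, and
fixes the standard generators of the other factors. It is unitary and totally
decomposable, and $A$ has degree $2^n$. For a central simple algebra $B$ over a
field $L$, a non-square $c\in L$ and an indeterminate $t$, the index of
$B\ot(c,t)$ is $2\ind B_{L(\sqrt c)}$. Since $Q_K$ is split, it follows that $A$
has index $2^r$.

Let $R\subset F$ be the ring of Laurent polynomials over $k$, and let
$\Lambda\subset A$ be the $R$-subalgebra generated by $Q$, $\sqrt a$ and the
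standard generators. We grade $\Lambda$ by $\ZZ^{p+2+2q}$: the generators whose
squares are the indeterminates have the basis vectors as degrees, and the other
generators, as well as $Q$ and $\sqrt a$, have degree $0$. Each homogeneous
component has the form $\Lambda_0J$, where $J$ is a Laurent monomial in the
generators of nonzero degree; it satisfies $\sigma(J)=\pm J$ and
$J^2\in R^\times$. The ring $\Lambda_0$ is a product of $2^p$ copies of
$Q_K\simeq M_2(K)$, on each of which $\sigma$ acts as $\can\ot\iota$. Since $Q$
is not special, it is not split by $K^\iota$, so this involution is anisotropic
(see~\cite[(2.22)]{KMRT}). Hence $\sigma(x)x\neq0$ for every nonzero homogeneous
$x\in\Lambda$.

For a nonzero $x\in\Lambda$, let $\tilde x$ be its component of highest degree
in the lexicographic order. We extend this to $A$ by putting
$\widetilde{x/c}=\tilde x/\tilde c$ for nonzero $c\in R$. Then
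$\widetilde{\sigma(x)}=\sigma(\tilde x)$, and $\widetilde{xy}=\tilde x\tilde y$
whenever $\tilde x\tilde y\neq0$.

Assume $(A,\sigma)$ has a Pfister decomposition. The Pfister form is
$(p+1)$-fold, so $A$ contains elements $e_0,\dots,e_p,f_0,\dots,f_p$ such that
\[\sigma(e_l)=e_l,\quad\sigma(f_l)=-f_l,\quad e_l^2=1,\quad
f_l^2\in F^\times,\quad e_lf_l=-f_le_l,\]
and all other pairs commute. The leading terms of these elements are symmetric
or skew-symmetric, so their squares are nonzero. It follows that they are units
of $\Lambda$ and satisfy the same relations, with $\tilde e_l\in\Lambda_0$ and
$\tilde f_l^2\in R^\times$. The $2^{p+1}$ orthogonal idempotents
$\prod_l\frac12(1\pm\tilde e_l)$ have sum $1$, and they are permuted
transitively by conjugation by the products of the $\tilde f_l$. So they are
nonzero, hence primitive in $\Lambda_0\simeq M_2(K)^{2^p}$. Two of them, say
$\eps_1$ and $\eps_2$, add up to the unit $\eps$ of the first factor $Q_K$. Let
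$e=\eps_1-\eps_2$, and let $f\in\Lambda_0J$ be the product of some of the
$\tilde f_l$ which exchanges $\eps_1$ and $\eps_2$.

Since $f$ commutes with $\eps$, so does $J$. Conjugation by $J$ acts on
$\eps\Lambda_0=Q_K$ through an element $g\in G$ which fixes $\sqrt a$. Let
$s=g\iota\in\Sigma$, and write $\eps f=yJ$ with $y\in Q_K^\times$. The element
$e$ is a symmetric pure quaternion of $Q_K$, so $\iota(e)=-e$. The relations
$f^2\in R^\times$, $\sigma(f)=\pm f$ and $fe=-ef$ now read
\[y\,g(y)=\la\in k^\times,\qquad s(y)=\pm\bar y,\qquad y\,s(e)=ey.\]
The element $\nu=y\,s(y)=\pm\Nrd(y)$ lies in $K^s$, and
\[\nu\,\iota(\nu)=\nu\,g(\nu)=\Nrd(y\,g(y))=\la^2.\]
By the third relation, the map $x\mapsto s(xy)$ preserves the left ideal
$Q_K\eps_1$. It is $s$-semilinear, it commutes with left multiplication by $Q$,
and its square is multiplication by $\nu$. Therefore $Q_K\eps_1$, which has
dimension $4$ over $K^s$, is a module over the degree $4$ algebra
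$Q_{K^s}\ot(a,\nu)$. This algebra is thus split, and $Q$ is special. This
contradiction completes the proof of Theorem~\ref{unit.thm}.

\begin{remark}
We leave open the existence of Pfister decompositions for totally decomposable
orthogonal involutions of index $4$ and degree $\geq32$, and for involutions of
the first kind on non-division algebras of index $\geq8$. The examples
of~\cite{Barry} do not settle these cases, since they only exclude
decompositions in which $(D,\theta)$ is itself totally decomposable. Note also
that the implication from (ii) to (i) in Theorem~\ref{symp.thm} fails for
orthogonal involutions of degree $16$: Qu\'eguiner-Mathieu and Tignol~\cite{QT}
constructed such involutions which are adjoint to a Pfister form over $\FF$
without being totally decomposable.
\end{remark}

\end{document}
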